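\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{A counting proof of the exact solution of the octacube four-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanii and Jackson used the theory of the affine reflection group $\tilde F_4$ to solve the quantum problem of four impenetrable particles, of masses $6m$, $2m$, $m$, and $3m$, between two walls. We give a short proof of their result that needs no theory of reflection groups. It covers the spectrum, the orthonormality and completeness of the eigenstates, and the four independent commuting integrals of motion. The key is one comparison: the configuration space fills $1/1152$ of a lattice cell, and the lattice has at most $24\cdot6\cdot4\cdot2=1152$ point symmetries.
\end{abstract}

\maketitle

\textit{Introduction}.---
Impenetrable particles on a line are equivalent to a single particle in a polyhedral billiard \cite{girardeau,mcguire,gaudin}. When the billiard is an alcove of an affine reflection group, its eigenstates are alternating sums of plane waves. This is a theorem of B\'erard \cite{berard}; see also \cite{sutherland,turner} and the later accounts \cite{klimyk,rowlett}. For walls of finite strength, the eigenstates were constructed in \cite{eos}, shown to be complete in \cite{emsiz}, and recently shown to be orthogonal in \cite{vde}. Olshanii and Jackson \cite{oj} discovered that the masses $6m$, $2m$, $m$, $3m$ in a box produce the alcove of $\tilde F_4$. They deduced the spectrum, the eigenstates, and four integrals of motion.

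This route rests on the theory of root systems. Its main input is that the mirror images of an alcove never overlap, which is usually proved by developing a length function on the group \cite[Secs.~4.3--4.5]{humphreys}. The corresponding theorem for Weyl chambers labels the states. Reference~\cite{oj} also takes from the literature the order of $F_4$ and the independence of its invariants \cite{mehta}.

In this Letter we prove the result of \cite{oj} without these inputs. We count the orthogonal frames of a lattice and find that there are too few images of the billiard to leave room for an overlap. The tiling, the order of the group, and the labels of the states all follow from this count. The integrals of motion are then shown to be independent by one Vandermonde determinant. Apart from standard facts about self-adjoint operators, the only theorem we quote is the completeness of Fourier series on a torus.

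Several ingredients are borrowed. The coordinates and the final formulas are those of \cite{oj}, and the passage from a tiling to Fourier series is the classical method of images. The nearest-point argument below is textbook material \cite[Sec.~4.3]{humphreys}, as is the symmetry group of the lattice \cite{conway}. Weyl's formula for the order of a Weyl group is derived from the tiling by comparing volumes \cite[Sec.~4.9]{humphreys}. Our shortcut is to run that comparison backwards, starting from a crude upper bound on the order.

\textit{Identifying the billiard generated by the four masses}.---
Let $(m_1,m_2,m_3,m_4)=(6m,2m,m,3m)$. The Hamiltonian is $\hat H=-\sum_j(\hbar^2/2m_j)\,\partial^2/\partial x_j^2$, with Dirichlet conditions on the boundary of the region
\[
-L<x_1<x_2<x_3<x_4<0\,.
\]
Introduce dimensionless coordinates ${\bm z}$ by
\[
{\bm x}=L\hat M{\bm z}\,,\qquad
\hat M=\begin{pmatrix}
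-1&-1&0&0\\
-1&1&-2&0\\
-1&1&1&-3\\
-1&1&1&1
\end{pmatrix}.
\]
(The inverse of $\hat M$ is the matrix $\hat T_{{\bm z}\gets{\bm x}}$ of \cite{oj}.) The rows of $\hat M$ are orthogonal, and their squared lengths $2,6,12,4$ equal $12m/m_j$. Hence
\begin{equation}
\hat H=-\frac{\hbar^2}{24mL^2}\,\Delta_{\bm z}\,,\qquad
d^4{\bm x}=24L^4\,d^4{\bm z}\,.
\label{H}
\end{equation}
In units of $L$, the five gaps between neighboring particles and walls are, from left to right,
\begin{gather*}
1-z_1-z_2\,,\qquad 2(z_2-z_3)\,,\qquad 3(z_3-z_4)\,,\\
4z_4\,,\qquad z_1-z_2-z_3-z_4\,.
\end{gather*}
The billiard is therefore an open simplex ${\cal D}$ cut from an open cone ${\cal K}$:
\begin{align*}
{\cal K}&=\{{\bm z}:\ z_2>z_3>z_4>0,\ \ z_1>z_2+z_3+z_4\}\,,\\
{\cal D}&=\{{\bm z}\in{\cal K}:\ z_1+z_2<1\}\,.
\end{align*}
The ordered configurations ${\bm x}$ occupy a volume $L^4/4!$, so by (\ref{H}) the volume of ${\cal D}$ is $1/576$.

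\textit{Periodic tiling by a volume count}.---
Let $\Lambda$ be the lattice of vectors in $\mathbb Z^4$ with even coordinate sum. The torus ${\cal T}=\mathbb R^4/\Lambda$ has volume $2$. Define $G$ as the group of \emph{all} orthogonal transformations that preserve $\Lambda$. The isometries that preserve $\Lambda$ are then the maps ${\bm z}\mapsto\hat g{\bm z}+{\bm a}$ with $\hat g\in G$ and ${\bm a}\in\Lambda$.

The reflections in the five walls of ${\cal D}$ are among these maps. The first is
\[
{\bm z}\mapsto(1-z_2,\,1-z_1,\,z_3,\,z_4)\,,
\]
and the next three are $z_2\leftrightarrow z_3$, $z_3\leftrightarrow z_4$, and $z_4\mapsto-z_4$. These four visibly preserve $\Lambda$. The last is ${\bm z}\mapsto{\bm z}-\frac12({\bm b}\cdot{\bm z})\,{\bm b}$ with ${\bm b}=(1,-1,-1,-1)$. It preserves $\Lambda$ because ${\bm b}\in\Lambda$ and ${\bm b}\cdot{\bm a}$ is even for every ${\bm a}\in\Lambda$.

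We claim that \emph{$|G|=1152$, and the simplexes $\hat g{\cal D}+{\bm a}$, one for each pair $(\hat g,{\bm a})\in G\times\Lambda$, are pairwise disjoint and fill $\mathbb R^4$ up to a set of measure zero.}

First, $|G|\le1152$. The lattice has $24$ shortest nonzero vectors, $\pm{\bm e}_r\pm{\bm e}_s$ with $r<s$. Each is orthogonal to exactly six others, which lie on three mutually perpendicular lines. For ${\bm e}_1+{\bm e}_2$, for example, these are $\pm({\bm e}_1-{\bm e}_2)$, $\pm({\bm e}_3+{\bm e}_4)$, and $\pm({\bm e}_3-{\bm e}_4)$. There are thus $24\cdot6\cdot4\cdot2=1152$ ordered orthogonal frames of shortest vectors. An element of $G$ is determined by the frame to which it sends one fixed frame, and the bound follows.

Second, the closed simplexes cover $\mathbb R^4$. Fix ${\bm q}\in{\cal D}$. The images $\hat g{\bm z}+{\bm a}$ of any point ${\bm z}$ form finitely many translates of $\Lambda$, so one of them is nearest to ${\bm q}$. That image lies in the closure of ${\cal D}$. Otherwise a wall would strictly separate it from ${\bm q}$, and reflection in that wall would give a nearer image.

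Now let $N({\bm z})$ be the number of pairs $(\hat g,{\bm a})$ with ${\bm z}\in\hat g{\cal D}+{\bm a}$. This function is $\Lambda$-periodic, and we have just seen that $N\ge1$ almost everywhere. Therefore
\begin{equation}
2\le\int_{\cal T}N({\bm z})\,d^4{\bm z}=\frac{|G|}{576}\le2\,.
\label{count}
\end{equation}
So $|G|=1152$ and $N=1$ almost everywhere. The simplexes are open, and any overlap would have positive measure. Hence there is none, Q.E.D.

The states will be labeled with the help of two facts about the cone:

(i) \emph{If ${\bm k}$ and $\hat g{\bm k}$ both lie in ${\cal K}$, with $\hat g\in G$, then $\hat g$ is the identity.} Indeed, after shrinking ${\bm k}$ both points lie in ${\cal D}$, so $\hat g{\cal D}$ meets ${\cal D}$.

(ii) \emph{Every vector is carried into the closure of ${\cal K}$ by some product of the reflections in the four walls of ${\cal K}$.} This is the same nearest-point argument, applied to the subgroup of $G$ that these reflections generate.

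These facts also identify $G$. Given $\hat g\in G$, use (ii) to choose a product $\hat h$ that carries $\hat g{\bm q}$ into the closure of ${\cal K}$. The open cone $\hat h\hat g{\cal K}$ then meets ${\cal K}$, and (i) gives $\hat g=\hat h^{-1}$. Thus $G$ is generated by the four reflections. It is the group $F_4$ of \cite{oj}, and $\det\hat g$ is the parity sign used there.

\textit{Finding the complete set of eigenstates}.---
For ${\bm n}\in\mathbb Z^4$, put
\begin{gather*}
{\bm k}_{\bm n}=\pi\begin{pmatrix}
2n_1+2n_2+n_3+n_4\\
2n_2+n_3+n_4\\
n_3+n_4\\
n_4-n_3
\end{pmatrix},\\
A_{\bm k}({\bm z})=\sum_{\hat g\in G}\det\hat g\;e^{i(\hat g{\bm k})\cdot{\bm z}}\,.
\end{gather*}
We now prove the main result. \emph{The functions}
\begin{equation}
\Psi_{\bm n}({\bm x})=\frac{1}{\sqrt{48L^4}}\,
A_{{\bm k}_{\bm n}}\big(\hat M^{-1}{\bm x}/L\big)\,,
\label{states}
\end{equation}
\emph{indexed by the integers}
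\begin{equation}
n_2\ge1\,,\qquad n_1>n_4>n_3\ge1\,,
\label{labels}
\end{equation}
\emph{form a complete orthonormal set of eigenstates of $\hat H$. Their energies are}
\begin{align}
E_{\bm n}={}&\frac{\pi^2\hbar^2}{6mL^2}\big[\,2n_2(n_1+n_2+n_3+n_4)\nonumber\\
&+n_1^2+n_3^2+n_4^2+n_1n_3+n_1n_4+n_3n_4\big]\,.
\label{energies}
\end{align}

We begin with the labels. The vectors ${\bm e}_1-{\bm e}_2$, ${\bm e}_2-{\bm e}_3$, ${\bm e}_3-{\bm e}_4$, ${\bm e}_3+{\bm e}_4$ form a basis of $\Lambda$, and their scalar products with ${\bm k}_{\bm n}$ are $2\pi n_1,\ldots,2\pi n_4$. So ${\bm k}_{\bm n}$ runs once through the reciprocal lattice
\[
\Lambda^*=\{{\bm k}:\ {\bm k}\cdot{\bm a}\in2\pi\mathbb Z\ \text{ for all }{\bm a}\in\Lambda\}\,,
\]
which $G$ also preserves. Substitution shows that (\ref{labels}) is exactly the condition ${\bm k}_{\bm n}\in{\cal K}$.

For ${\bm k}\in\Lambda^*$, $\hat g\in G$, and ${\bm a}\in\Lambda$, relabeling the sum gives
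\begin{equation}
A_{\bm k}(\hat g{\bm z}+{\bm a})=\det\hat g\;A_{\bm k}({\bm z})=A_{\hat g{\bm k}}({\bm z})\,.
\label{odd}
\end{equation}
In particular, $A_{\bm k}$ is odd under each of the five wall reflections, so it vanishes on the boundary of ${\cal D}$. Being smooth on $\mathbb R^4$, it belongs to the domain of the Dirichlet operator. By (\ref{H}), $\hat HA_{\bm k}=(\hbar^2|{\bm k}|^2/24mL^2)A_{\bm k}$, and expanding $|{\bm k}_{\bm n}|^2$ yields (\ref{energies}).

Orthonormality and completeness come from a single identity. By the tiling, any $f\in L^2({\cal D})$ extends to a function $F\in L^2({\cal T})$ through the rule $F(\hat g{\bm z}+{\bm a})=\det\hat g\;f({\bm z})$. Integrating tile by tile, we obtain, for every ${\bm k}\in\Lambda^*$,
\begin{equation}
\int_{\cal T}e^{-i{\bm k}\cdot{\bm z}}F({\bm z})\,d^4{\bm z}
=\int_{\cal D}\overline{A_{\bm k}({\bm z})}\,f({\bm z})\,d^4{\bm z}\,.
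\label{unfold}
\end{equation}

Take ${\bm k},{\bm k}'\in\Lambda^*\cap{\cal K}$ and $f=A_{{\bm k}'}$. Then $F=A_{{\bm k}'}$ by (\ref{odd}). The left side of (\ref{unfold}) is $2\sum\det\hat g$, summed over the $\hat g$ with $\hat g{\bm k}'={\bm k}$. By (i), it equals $2\delta_{{\bm k},{\bm k}'}$. Together with the Jacobian $24L^4$, this shows that the states (\ref{states}) are orthonormal.

Next, let $f$ be orthogonal to $A_{\bm k}$ for all ${\bm k}\in\Lambda^*\cap{\cal K}$. A vector ${\bm k}\in\Lambda^*$ on the boundary of ${\cal K}$ is fixed by a reflection in $G$, so $A_{\bm k}=0$ by (\ref{odd}). Hence, by (ii) and (\ref{odd}), $f$ is orthogonal to $A_{\bm k}$ for every ${\bm k}\in\Lambda^*$. According to (\ref{unfold}), all Fourier coefficients of $F$ vanish. The plane waves $e^{i{\bm k}\cdot{\bm z}}$ with ${\bm k}\in\Lambda^*$ are complete in $L^2({\cal T})$, so $f=0$, Q.E.D.

All coefficients in (\ref{energies}) are positive, so the ground state has the smallest allowed labels, ${\bm n}=(3,1,1,2)$. Its wavevector is $\pi(11,5,3,1)$ and its energy is $13\pi^2\hbar^2/2mL^2$. The cone ${\cal K}$ occupies $1/1152$ of any ball centered at the origin, and a cell of $\Lambda^*$ has volume $8\pi^4$. The number of levels below $E$ is therefore asymptotic to $m^2L^4E^2/32\pi^2\hbar^4$, in agreement with Weyl's law.

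\textit{Integrals of motion}.---
For $l=2,6,8,12$, consider the polynomials \cite{mehta,oj}
\[
w_l({\bm k})=\sum_{r<s}\big[(k_r+k_s)^l+(k_r-k_s)^l\big]
\]
and the operators $\hat I_l=w_l(\hat{\bm p})$. Here $\hat{\bm p}=\hat M^\top\hat{\bm p}_{\bm x}=-(i\hbar/L){\bm\nabla}_{\bm z}$, and $\hat{\bm p}_{\bm x}$ is the vector of particle momenta. Note that $\hat I_2=144\,m\hat H$. We claim that \emph{the $\hat I_l$ are four functionally independent integrals of motion in involution.}

The polynomial $2w_l$ is the sum of $({\bm\alpha}\cdot{\bm k})^l$ over the $24$ shortest vectors ${\bm\alpha}$ of $\Lambda$, so it is $G$-invariant. It thus takes the same value on all the wavevectors in (\ref{states}), and
\[
\hat I_l\Psi_{\bm n}=w_l(\hbar{\bm k}_{\bm n}/L)\,\Psi_{\bm n}\,.
\]
The four operators are real and diagonal in one orthonormal basis. They are therefore essentially self-adjoint on its span, and their spectral projections commute with one another and with those of $\hat H$. Classically, the functions $w_l({\bm p})$ Poisson-commute because they depend on the momenta alone. They are conserved because each collision acts on ${\bm p}$ by an element of $G$.

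For independence, it suffices to find one complex point where the Jacobian determinant of the $w_l$ is nonzero. In the spirit of Springer's regular eigenvectors \cite{springer}, take ${\bm k}=(1,\zeta,\zeta^2,\zeta^3)$ with $\zeta=e^{i\pi/4}$. For each $r$, the six ratios $\pm k_s/k_r$ with $s\ne r$ are the eighth roots of unity other than $\pm1$. Hence
\[
\frac{\partial w_l}{\partial k_r}=l\,c_l\,k_r^{\,l-1}\,,\qquad
c_l=\sum_{\eta^8=1}(1+\eta)^{l-1}-2^{l-1}\,.
\]
The binomial theorem gives $c_l=8+8\binom{l-1}{8}-2^{l-1}$, that is, $6$, $-24$, $-120$, $-720$. None of these vanishes. Modulo $8$, the exponents $l-1$ are $1,5,7,3$. After reordering the rows and removing nonzero factors from the rows and columns, we are left with the Vandermonde matrix of the distinct numbers $k_r^2=1,i,-1,-i$. The Jacobian determinant is thus a nonzero polynomial, and so it is nonzero at almost every real point, Q.E.D.

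\textit{Summary and outlook}.---
We have derived the full solution of the $6\!:\!2\!:\!1\!:\!3$ problem from three elementary checks. The five wall reflections preserve a lattice. That lattice has $1152$ orthogonal frames of shortest vectors. The billiard has $1/1152$ of the volume of a lattice cell. Inequality (\ref{count}) turns these checks into a tiling, and identity (\ref{unfold}) turns the tiling into an orthonormal eigenbasis.

The same count applies to the $30^\circ$--$60^\circ$--$90^\circ$ triangle, which fills $1/12$ of a cell of the hexagonal lattice. A point symmetry of that lattice is determined by the images of two adjacent shortest vectors, so there are at most $6\cdot2$ of them. The argument does not give B\'erard's theorem for all alcoves at once, because each new billiard needs its own sharp bound on the order of the group.

\begin{thebibliography}{99}

\bibitem{girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).

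\bibitem{mcguire} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).

\bibitem{gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971).

\bibitem{berard} P. H. B\'erard, \emph{Spectres et groupes cristallographiques I: domaines euclidiens}, Invent. Math. \textbf{58}, 179 (1980), Proposition 9.

\bibitem{sutherland} B. Sutherland, J. Math. Phys. \textbf{21}, 1770 (1980).

\bibitem{turner} J. W. Turner, J. Phys. A \textbf{17}, 2791 (1984).

\bibitem{klimyk} A. Klimyk and J. Patera, \emph{Antisymmetric orbit functions}, arXiv:math-ph/0702040.

\bibitem{rowlett} J. Rowlett, M. Blom, H. Nordell, O. Thim, and J. Vahnberg, \emph{Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions}, arXiv:2012.03288.

\bibitem{eos} E. Emsiz, E. M. Opdam, and J. V. Stokman, Commun. Math. Phys. \textbf{264}, 191 (2006).

\bibitem{emsiz} E. Emsiz, \emph{Completeness of the Bethe ansatz on Weyl alcoves}, Lett. Math. Phys. \textbf{91}, 61 (2010).

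\bibitem{vde} J. F. van Diejen and E. Emsiz, \emph{Plancherel formula for repulsive Robin Laplacians on Weyl alcoves and discrete Fourier transform for Macdonald spherical functions}, arXiv:2612.35784.

\bibitem{oj} M. Olshanii and S. G. Jackson, \emph{An exactly solvable quantum four-body problem associated with the symmetries of an octacube}, arXiv:1508.05954.

\bibitem{humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups} (Cambridge University Press, 1990).

\bibitem{mehta} M. L. Mehta, Commun. Algebra \textbf{16}, 1083 (1988).

\bibitem{conway} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed. (Springer, 1999), Chap.~4.

\bibitem{springer} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25}, 159 (1974).

\end{thebibliography}

\end{document}
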